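\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\X}{\mathsf{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title{The lifetime of symplectic rigidity in K\"ahler quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
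We determine, up to constants, how long symplectic rigidity survives the quantization of a closed K\"ahler manifold. Take two compact sets whose total volume is less than that of the phase space. We show that a Schr\"odinger flow, generated by Hamiltonians that are bounded in the smooth topology, moves all states localized in the first set away from the second one, with error $k^{-N}$ in operator norm, in time $O(N\log k)$. Hence non-displaceability, non-squeezing and packing obstructions all disappear at the Ehrenfest time scale, and only volume remains. Conversely, these obstructions persist for a time $c\log k$. In particular, the time needed to make two semiclassical Lagrangian states almost orthogonal is bounded if the Lagrangians can be displaced from each other, and of order $\log k$ otherwise.
\end{abstract}

\section{Introduction}

\subsection{Displacement and dislocation}

Geometric quantization attaches to a closed, connected K\"ahler manifold $(M,\omega,j)$ with prequantum bundle $L$ the Hilbert spaces $\Hil_k=H^0(M,L^k)$, where $1/k$ plays the part of Planck's constant. A Hamiltonian $H_t$ on $M$ yields Berezin-Toeplitz operators $T_k(H_t)$, hence a Schr\"odinger flow $U_k(t)$. A probability measure $\sigma$ on $M$ yields a mixed state $\rho_k(\sigma)$, the average of the coherent projectors with respect to $\sigma$.

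Hamiltonian flows are far more rigid than volume preserving ones. They cannot squeeze a ball into a thinner cylinder \cite{Gro}. They cannot displace from itself the equator of the sphere, or the Clifford torus of $\mathbb{CP}^n$ \cite{Cho}, although these sets have zero volume. It is natural to ask how much of this rigidity holds in quantum mechanics; see for instance \cite{Gos}.

Charles and Polterovich \cite{CP2} gave an answer for bounded times. One says that a flow \emph{dislocates} a state when the fidelity $F$ between the state and its image is small. They proved that if $\sigma$ has a $\mathcal{C}^3$ density, and if Hamiltonians bounded in $\mathcal{C}^4$ achieve $\sqrt F=o(k^{-n})$ in unit time, where $\dim M=2n$, then the classical flow displaces the positive superlevel sets of the density. They also showed that rigidity is lost if one only asks for $F\le\varepsilon$ with $\varepsilon$ fixed. Le Floch \cite{LF} studied the states carried by submanifolds, and proved that $F\geq ck^{-n}$ for two Lagrangian submanifolds which meet transversally.

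Some restriction on the Hamiltonians is needed, since every Hermitian operator on $\Hil_k$ is of the form $T_k(f)$. In this paper we keep the Hamiltonians bounded, we keep a precision as high as we like, and we ask for how long rigidity lasts.

\subsection{Main results}

We write $\one_E$ for multiplication by the indicator function of $E\subset M$. Our main result is the following (see Theorem \ref{thm:flex}).

\begin{thmA}
Let $A,B\subset M$ be compact sets with $\vol(A)+\vol(B)<\vol(M)$. There exist $C>0$ and a bounded subset $\mathcal{B}$ of $\mathcal{C}^\infty(M,\R)$ with the following property. For every $N\ge1$ and every large enough $k$, there is a Hamiltonian $(H_t)_{0\le t\le t_*}$ with values in $\mathcal B$ such that
\[ t_*\le CN\log k,\qquad \|\one_B\,U_k(t_*)\,\one_A\|\le k^{-N}. \]
\end{thmA}

Taking for $B$ the complement of an open set $V$, we see that a single evolution sends all the states localized in $A$ into any given $V$ of larger volume. For instance $A$ may be a ball and $V$ a much thinner polydisc. This holds although the classical flow of $H_t$ does not send $A$ into $V$. The order $\log k$ is optimal (Remark \ref{rmk:optimal}), and the conclusion fails for every unitary operator when $\vol(A)+\vol(B)>\vol(M)$.

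We deduce the order of magnitude of the dislocation time. Let $\sigma_1,\sigma_2$ be probability measures with supports $A,B$, which give at least a polynomial mass to small balls centered on their supports. Positive densities on closed submanifolds, or on compact smooth domains, are examples. Fix $r\geq4$ and $N$ large enough. Let $\mathfrak t_k$ be the infimum of the times in which Hamiltonians of $\mathcal C^r$ norm at most one can achieve
\[ F\big(U_k\,\rho_k(\sigma_1)\,U_k^*,\ \rho_k(\sigma_2)\big)\le k^{-N}. \]

\begin{thmB}
For $k$ large, the following holds.
\begin{enumerate}
\item If some Hamiltonian diffeomorphism displaces $A$ from $B$, then $\mathfrak t_k=O(1)$.
\item If none does, and $\vol(A)+\vol(B)<\vol(M)$, then $c\log k\le\mathfrak t_k\le C\log k$ for some $c,C>0$.
\item If $\vol(A)+\vol(B)>\vol(M)$, then $\mathfrak t_k=+\infty$.
\end{enumerate}
\end{thmB}

For the Lagrangian states of \cite{LF}, any $N>n$ is allowed and no transversality is assumed (Theorem \ref{thm:time}). Thus the obstructions coming from Floer theory keep the fidelity above $k^{-n-\varepsilon}$ for a time $c_\varepsilon\log k$, and a time $CN\log k$ suffices to bring it below $k^{-N}$.

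The lower bound belongs to a familiar circle of results on propagation up to the Ehrenfest time \cite{BGP,CR}. The upper bound is the main novelty. Its closest antecedent is Katok's lemma \cite{Kat}, which displaces $A$ from $B$ up to a set of small volume; see \cite{SSVZ} for quantitative versions. This lemma underlies the fixed precision flexibility of \cite{CP2}, and we use it too. But it gives no estimate in operator norm, because a set of small volume can carry whole quantum states. The dislocation of pure Lagrangian states in \cite{CP2} is of another nature: it works by interference and does not separate the microsupports.

The basic quantum effect that we use is the decay of waves near a hyperbolic trapped set; our Lemma \ref{lm:disp} is inspired by \cite{Dya,NZ}. A classical flow can only stretch a strip into a thin filament, whereas the quantum flow cuts it. The main difficulties are to store the stretched part with bounded Hamiltonians, and to turn this planar cut into a global statement. For the latter we repeatedly perform an operation, act, and undo the operation, as in reversible computation \cite{Ben}.

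\begin{rmk}
The proof of Theorem A uses only the symbolic calculus (\ref{eq:prod}), (\ref{eq:comm}) below. It therefore applies to the quantization of closed, connected, prequantizable symplectic manifolds constructed in \cite{Cha16}. We do not treat the borderline case $\vol(A)+\vol(B)=\vol(M)$, and the constants $c$ and $C$ in Theorem B do not match.
\end{rmk}

\subsection{Structure of the article}

Section \ref{sect:prelim} fixes notation and introduces a wave front calculus for evolutions of logarithmic duration. In Section \ref{sect:cut} we cut a strip. In Section \ref{sect:empty} we combine such cuts to empty a small ball while barely moving anything else. Theorem A is proved in Section \ref{sect:flex} and Theorem B in Section \ref{sect:rigid}. We end with a conjecture. The appendix contains the proof of a standard propagation estimate.

\section{Preliminaries and notation}
\label{sect:prelim}

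\subsection{The setting}

We denote by $\mu$ the Liouville measure, by $d$ the Riemannian distance, by $\Ball(x,r)$ the open balls, and by $|f|_r$ the $\mathcal C^r$ norm. Let $\Pi_k$ be the orthogonal projector of $L^2(M,L^k)$ onto $\Hil_k$, and $T_k(f)=\Pi_kf\Pi_k$. Operators on $\Hil_k$ are extended by zero on $\Hil_k^\perp$; in particular $\Id$ stands for $\Pi_k$. The vector field $\X_f$ is defined by $\omega(\X_f,\cdot)+df=0$.

There are bidifferential operators $\mathsf B_\ell$, with $\mathsf B_0(f,g)=fg$, such that for every $N$ and some $r=r(N)$,
\begin{align}
T_k(f)T_k(g)&=\sum_{\ell<N}k^{-\ell}T_k(\mathsf B_\ell(f,g))+O(k^{-N}|f|_r|g|_r),\label{eq:prod}\\
ik[T_k(f),T_k(g)]&=T_k(\X_fg)+O(k^{-1}|f|_3|g|_3)\label{eq:comm}
\end{align}
in operator norm \cite{Cha03,Cha16,CP1}.

A \emph{Hamiltonian of duration $t_*$} is a piecewise continuous path $H:[0,t_*]\to\mathcal C^\infty(M,\R)$. It has a flow $\phi_t$ and a propagator $U_k(t)$, defined by $\dot U_k=-ikT_k(H_t)U_k$ and $U_k(0)=\Id$. Suppose that $|H_t|_4\le1$. Differentiating $U_k(t)^*T_k(g\circ\phi_{t_*}\circ\phi_t^{-1})U_k(t)$ and using (\ref{eq:comm}) and Gronwall's lemma gives Egorov's estimate
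\begin{equation}\label{eq:egorov}
\|U_k(t_*)^*T_k(g)U_k(t_*)-T_k(g\circ\phi_{t_*})\|\le Ce^{Ct_*}k^{-1}|g|_3 .
\end{equation}
Any other bound on $|H_t|_4$ reduces to this one by rescaling time.

Let $\xi_k^x$ be a unit coherent vector at $x$, and $P_k^x$ the projector onto it. For $\psi\in\Hil_k$ we have $|\psi(x)|^2=\Pi_k(x,x)|\langle\psi,\xi^x_k\rangle|^2$. The description of the Bergman kernel \cite{BBS,Cha03} gives, uniformly on $M$ and for every $p\geq0$,
\begin{equation}\label{eq:coh}
\Pi_k(x,x)\sim\Big(\frac k{2\pi}\Big)^n,\qquad\|d(\cdot,x)^p\,\xi_k^x\|=O(k^{-p/2}),\qquad\|P_k^x-P_k^y\|\le C\sqrt k\,d(x,y).
\end{equation}
It also gives the local reproducing property \cite{BBS}: for fixed $\delta>0$, if $s\in L^2(M,L^k)$ is holomorphic on $\Ball(x,2\delta)$, then
\begin{equation}\label{eq:repro}
|\Pi_ks-s|=O(k^{-\infty})\|s\|\quad\text{on }\Ball(x,\delta).
\end{equation}

\subsection{States and fidelity}

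For a probability measure $\sigma$ on $M$ we set $\rho_k(\sigma)=\int P_k^x\,d\sigma(x)$. The fidelity of two states is $F(\rho,\eta)=\|\sqrt\rho\sqrt\eta\|_{\Tr}^2$. Comparing the trace norm with the Hilbert-Schmidt norm gives
\begin{equation}\label{eq:fid}
\Tr(\rho\eta)\le F(\rho,\eta)\le\dim(\Hil_k)\Tr(\rho\eta).
\end{equation}

\subsection{Evolutions of logarithmic duration}

The next lemma is a routine form of Egorov's theorem, proved in Appendix A.

\begin{lm}\label{lm:prop}
Fix $p>0$ and a bounded set $\mathcal B\subset\mathcal C^\infty(M,\R)$. Let $H$ be a Hamiltonian of duration one with values in $\mathcal B$, and let $E,E'$ be Borel sets with $d(\phi_1(E),E')\geq(\log k)^{-p}$. Then $\|\one_{E'}U_k(1)\one_E\|=O(k^{-\infty})$, uniformly in $H,E,E'$.
\end{lm}

This estimate can be iterated. Let $H$ have values in $\mathcal B$ and duration $O(\log^2k)$. For integer $j$ put $\Phi_j=\phi_j\circ\phi_{j-1}^{-1}$ and $U_j=U_k(j)U_k(j-1)^*$. Suppose that each $O_j$ is a Borel set containing the $(\log k)^{-p}$-neighbourhood of $\Phi_j(O_{j-1})$. Inserting $1=\one_{O_{j-1}}+\one_{M\setminus O_{j-1}}$ before $U_j$, we see that the errors add up, so that
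\begin{equation}\label{eq:chain}
\|\one_{M\setminus O_j}U_k(j)\one_{O_0}\|=O(k^{-\infty})\quad\text{uniformly in }j.
\end{equation}

\begin{dfn}
A \emph{family} is a uniformly bounded collection of operators $Q=(Q_{k,\tau})$ on $L^2(M,L^k)$, indexed by the large integers $k$ and the integers $\tau$ such that $3\log k\le\tau\le(\log k)^2$.
\begin{itemize}
\item It is \emph{negligible} if there is $c>0$ such that $\|Q_{k,\tau}\|\le C_N(e^{-c\tau}+k^{-N})$ for every $N$.
\item Its \emph{wave front relation} $\WF(Q)\subset M\times M$ is the complement of the set of pairs $(p',p)$ having neighbourhoods $E',E$ for which $\one_{E'}Q\one_E$ is negligible.
\item It is \emph{admissible} if $Q_{k,\tau}$ is the final propagator of a Hamiltonian $H^\tau$ of duration $O(\tau)$, where the $H^\tau$ do not depend on $k$ and all take values in one bounded subset of $\mathcal C^\infty(M,\R)$.
\end{itemize}
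\end{dfn}

Admissible families form a group, by concatenation and time reversal. A relation $\mathcal R$ acts on sets by $\mathcal R(E)=\{p':(p',p)\in\mathcal R\text{ for some }p\in E\}$, and $\mathcal R^{-1}$ is the transposed relation.

\begin{lm}\label{lm:wf}
The following properties hold.
\begin{enumerate}
\item If $E,E'$ are compact and $E'\times E$ misses $\WF(Q)$, then $\one_{E'}Q\one_E$ is negligible.
\item $\WF(Q+Q')\subset\WF(Q)\cup\WF(Q')$, $\WF(Q^*)=\WF(Q)^{-1}$ and $\WF(QQ')\subset\WF(Q)\circ\WF(Q')$.
\item If $U$ is generated by a Hamiltonian independent of $\tau$, with final map $\phi$, then $\WF(U)\subset\{(\phi(p),p):p\in M\}$. In particular $\WF(\Id)$ lies in the diagonal.
\item If $U$ is admissible and all its Hamiltonians are supported in a compact set $Z$, then $\WF(U-\Id)\subset Z\times Z$.
\end{enumerate}
\end{lm}

\begin{proof}
For the first item, partition $E$ and $E'$ into finitely many small pieces. In the second one, only the product needs an argument. Let $(p'',p)\notin\WF(Q)\circ\WF(Q')$. By compactness, $p''$ and $p$ have compact neighbourhoods $E''$ and $E$ such that $\WF(Q)^{-1}(E'')$ and $\WF(Q')(E)$ are disjoint compact sets. Partition $M$ into two Borel sets, the closure of one missing the first compact set and the closure of the other missing the second. Insert this partition between $Q$ and $Q'$, and apply the first item.

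The third item follows from Lemma \ref{lm:prop}. For the last one, let $E$ be compact and disjoint from $Z$. By Duhamel's formula,
\[ \|(U-\Id)\one_E\|\le k\int\|T_k(H^\tau_t)\one_E\|\,dt\le Ck\tau\|\one_Z\Pi_k\one_E\|=O(k^{-\infty}), \]
and the same holds for the adjoint.
\end{proof}

\section{Cutting a strip}
\label{sect:cut}

\subsection{Planar families}

We fix a Darboux chart $\Omega\times W'$, where $\Omega\subset\R^2$ is an open disc and $W'\subset\R^{2n-2}$ is an open ball centered at $0$. Its points are written $(z,w)$. We also fix a smaller concentric open ball $W$, and $\beta\in\mathcal C_c^\infty(W')$ equal to one on $W$. When $n=1$ the variable $w$ is absent.

\begin{dfn}
An admissible family $S$ is \emph{planar} if, whenever $(p',p)\in\WF(S)$ and one of $p,p'$ lies in $\Omega\times W$, both do and they have the same coordinate $w$. For any family $Q$ we set
\[ [Q]=\{(z',z)\in\Omega^2:\ ((z',w),(z,w))\in\WF(Q)\text{ for some }w\in W\}. \]
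A planar family $S$ is \emph{supported in} $Z\subset\Omega$ if $[S-\Id]\subset Z\times Z$.
\end{dfn}

By Lemma \ref{lm:wf}, planar families form a group, with $[SS']\subset[S]\circ[S']$ and $[S^{-1}]=[S]^{-1}$. If $S$ is supported in $Z$, then $[S]$ relates a point outside $Z$ only to itself. The identity $SRS^{-1}-\Id=S(R-\Id)S^{-1}$ gives the following rule for planar $R$ and $S$:
\begin{equation}\label{eq:conj}
R\text{ is supported in }Z\quad\Longrightarrow\quad SRS^{-1}\text{ is supported in }[S](Z).
\end{equation}
Finally, let $G_t(z)$ be a Hamiltonian compactly supported in $Z$. Then $G_t(z)\beta(w)$ generates a planar family $R$ supported in $Z$, and $[R]$ lies in the graph of the final map of $G$.

The rest of this section is devoted to the following result.

\begin{prop}\label{prop:cut}
Let $\lambda,\nu>0$, and let $(u,v)$ be symplectic coordinates on an open subset of $\Omega$, whose range contains the rectangle $Z=[-\lambda,\lambda]\times[-7\nu,7\nu]$. There is a planar family $S$, supported in $Z$, such that
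\[ [S]\big(\{|u|\le\lambda,\ |v|<\nu\}\big)\subset\{\lambda/50\le|u|\le\lambda,\ |v|\le4\nu\}. \]
\end{prop}

Our convention is that Hamilton's equations read $\dot u=\partial_vH$, $\dot v=-\partial_uH$. We take $\lambda=\nu=1$. The general case is identical, in the coordinates $u/\lambda$, $v/\nu$ and with the Hamiltonian multiplied by $\lambda\nu$.

\subsection{The Hamiltonian}

We use
\[ H_t=a_t(u)\,v\,\zeta(v)\,\beta(w),\qquad 0\le t\le2\tau, \]
where $\zeta$ equals one on $[-6,6]$ and is supported in $[-7,7]$, and $a_t$ is supported in $[-1,1]$. Where $|v|\le6$ and $w\in W$, the flow is
\[ \dot u=a_t(u),\qquad\dot v=-a_t'(u)v,\qquad\dot w=0. \]
There are two stages. The first one thins the middle of the strip to width $1/\tau$. The second one stretches this thin part hyperbolically, and stores it behind a slowly retreating front. Along with $a_t$ we define a weight $\kappa_t(u)$ such that $|v|\kappa_t(u)$ never increases along this flow.

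\paragraph{First stage.} Fix an odd smooth function $h$ on $\R$ with the following properties: $h=0$ on $[-\frac14,\frac14]$; $h(u)=u$ for $|u|\ge1$; $0<h'\le2$ for $|u|>\frac14$; and $h'(u)=\exp(-1/(u-\frac14))$ for $u$ slightly larger than $\frac14$. For $0\le t\le\tau$, put $\epsilon_t=\tau^{-t/\tau}$ and
\[ h_t=(1-\epsilon_t)h+\epsilon_t\,\mathrm{id},\qquad a_t=-\frac{\partial_th_t}{h_t'}=\frac{\log\tau}{\tau}\,\frac{\epsilon_t}{h_t'}\,(\mathrm{id}-h),\qquad\kappa_t=\frac1{h_t'}. \]
Differentiating $\partial_th_t+a_th_t'=0$ with respect to $u$ shows that $v\kappa_t(u)$ is conserved.

The functions $a_t$ are bounded in $\mathcal C^\infty$. Indeed $|h^{(i+1)}|\le C_{i,\gamma}(h')^{1-\gamma}$ for all $i\geq1$ and $0<\gamma<1$. Since $h_t'\geq\epsilon_t\geq1/\tau$, this gives $|h_t^{(i+1)}|\le C_{i,\gamma}\tau^{\gamma}h_t'$. Hence $|\epsilon_t/h_t'|_r\le C_{r,\gamma}\tau^{r\gamma}$. Choosing $\gamma=1/(2r)$, we get $|a_t|_r\le C_r\tau^{-1/2}\log\tau$.

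\paragraph{Second stage.} Fix a smooth function $0\le b\le1$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $\tau<t\le2\tau$, put $\ell_t=\frac14e^{-(t-\tau)/\tau}$ and
\[ a_t(u)=u\,b(u/\ell_t),\qquad\kappa_t(u)=\tfrac12\big(1+\tau\, b(u/\ell_t)\big). \]
These $a_t$ are also bounded in $\mathcal C^\infty$. With $y=u/\ell_t$ we have $\dot y=y\,(b(y)+1/\tau)$ and $\dot v=-(b(y)+yb'(y))v$. Therefore
\[ \frac d{dt}\log\big(|v|\kappa_t(u)\big)=-b(y)-yb'(y)+yb'(y)=-b(y)\le0. \]
The weight does not increase when we switch stages, because $\kappa_\tau=\tau$ on $[-\frac14,\frac14]$ and $\kappa_\tau\geq\frac12$ everywhere.

Note that $\kappa_0=1$, and that $\kappa_t\geq\frac12$ and $|\kappa_t'|\le C\tau^2$ for all $t$. We let $S=U_k(2\tau)$. This family is admissible.

\subsection{Confinement}

Fix $w_0\in W$ and a small $\eta>0$, and put $\theta_j=1+j/(2\tau)\in[1,2]$ for $0\le j\le2\tau$. Each of the boxes
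\[ \{|u|\le1+\eta\theta_j,\ |v|\le7+\eta\theta_j,\ |w-w_0|\le\eta\theta_j\} \]
is invariant under the flow. We apply (\ref{eq:chain}) to these boxes, for $H$ and for its time reversal, and then let $\eta$ go to zero. This shows that $\WF(S)$ and its transpose preserve $Z\times\{w_0\}$. Together with the last item of Lemma \ref{lm:wf}, it proves that $S$ is planar and supported in $Z$.

Now consider the sets
\[ O_j=\{|v|\kappa_j(u)\le\theta_j,\ |u|\le1+\eta\theta_j,\ |w-w_0|\le\eta\theta_j\}. \]
On them $|v|\le4$. Moving a point by $\tau^{-4}$ changes $|v|\kappa_j(u)$ by $O(\tau^{-2})$, while $\theta_j-\theta_{j-1}=1/(2\tau)$. So for $k$ large, $O_j$ contains the $\tau^{-4}$-neighbourhood of $\Phi_j(O_{j-1})$. Since $\tau\le(\log k)^2$, estimate (\ref{eq:chain}) applies. Writing $V_j=U_k(j)\one_{O_0}$, we get
\begin{equation}\label{eq:confine}
\|\one_{M\setminus O_j}V_j\|=O(k^{-\infty}).
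\end{equation}

\subsection{Decay near the hyperbolic set}

In the second stage $\ell_t/2\geq1/(8e)>1/25$. Hence $H_t=uv$ on $\{|u|\le\frac1{25},\ |v|\le6,\ w\in W\}$. Choose a smooth function $0\le\chi\le1$, compactly supported in $\{|u|<\frac1{25},\ |v|<2,\ w\in W\}$ and equal to one on $\{|u|\le\frac1{50},\ |v|\le1,\ |w-w_0|\le2\eta\}$. For $j>\tau$,
\begin{equation}\label{eq:linear}
\Phi_j^{-1}(u,v,w)=(u/e,\,ev,\,w)\quad\text{on }\supp\chi .
\end{equation}
We set $K_j=T_k(\chi)U_j$ and $m=\lceil\log k\rceil$.

\begin{lm}\label{lm:disp}
For $\tau\le j\le2\tau-2m$ we have $\|K_{j+2m}\cdots K_{j+1}\|=O(k^{-1/6})$, uniformly.
\end{lm}

\begin{proof}
Extend $u$ and $v$ to smooth real functions on $M$, without changing them near $\supp\chi$ and its image by (\ref{eq:linear}). Then for $i>\tau$,
\[ (\chi v)\circ\Phi_i=e^{-1}(\chi\circ\Phi_i)\,v,\qquad\chi\cdot(u\circ\Phi_i^{-1})=e^{-1}\chi u. \]
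By (\ref{eq:prod}) and (\ref{eq:egorov}),
\begin{align*}
T_k(v)K_i&=e^{-1}U_iT_k(\chi\circ\Phi_i)\,T_k(v)+O(k^{-1}),\\
T_k(u)K_i^*&=e^{-1}U_i^*T_k(\chi)\,T_k(u)+O(k^{-1}).
\end{align*}
Take unit vectors $\psi_0,\psi_0'\in\Hil_k$, and put
\[ \psi=K_{j+m}\cdots K_{j+1}\psi_0,\qquad\psi'=K_{j+m+1}^*\cdots K_{j+2m}^*\psi_0'. \]
We must bound $\langle\psi,\psi'\rangle$. Since $e^{-m}\le1/k$, iterating the two identities gives
\[ \|T_k(v)\psi\|+\|T_k(u)\psi'\|=O(k^{-1}). \]

Let $\tilde\chi\geq0$ equal one on a neighbourhood $\mathcal N$ of $\supp\chi$, and be supported where $u,v$ are the coordinates. By Lemma \ref{lm:prop} with $H=0$, we have $\|\one_{M\setminus\mathcal N}\psi\|=O(k^{-\infty})$. Put $\delta=k^{-1/3}$ and $g=\tilde\chi\arctan(u/\delta)$. Then $g$ is bounded, $|g|_3=O(k)$, and
\[ \X_vg=\partial_ug\geq(2\delta)^{-1}\one_{\mathcal N\cap\{|u|\le\delta\}}-C. \]
On the other hand, (\ref{eq:comm}) gives
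\[ \langle T_k(\X_vg)\psi,\psi\rangle\le2k\|T_k(v)\psi\|\,\|T_k(g)\psi\|+O(1)=O(1). \]
Hence $\|\one_{\mathcal N\cap\{|u|\le\delta\}}\psi\|^2=O(\delta)$. Moreover, by (\ref{eq:prod}),
\[ \|\one_{\{|u|>\delta\}}\psi'\|^2\le\delta^{-2}\langle T_k(u^2)\psi',\psi'\rangle=O(\delta^{-2}k^{-1}). \]
Both bounds are $O(k^{-1/3})$. Splitting the integral which defines $\langle\psi,\psi'\rangle$ and using the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:cut}]
For $j\geq\tau$ and $|u|\le\frac1{50}$ we have $\kappa_j(u)\geq\tau/2$. Hence
\begin{equation}\label{eq:core}
O_j\setminus\{\chi=1\}\subset\{|u|>\tfrac1{50}\}.
\end{equation}
By (\ref{eq:linear}), $|u|\le1/(25e)<\frac1{50}$ on $\Phi_{j+1}^{-1}(\supp\chi)$. So (\ref{eq:confine}), (\ref{eq:core}) and Lemma \ref{lm:prop} give $K_{j+1}(1-\chi)V_j=O(k^{-\infty})$. In other words, $T_k(\chi)V_{j+1}=K_{j+1}T_k(\chi)V_j+O(k^{-\infty})$. Therefore
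\[ T_k(\chi)V_{2\tau}=K_{2\tau}\cdots K_{\tau+1}T_k(\chi)V_\tau+O(k^{-\infty}). \]
For $k$ large, this product of contractions contains at least $\tau/(5\log k)$ disjoint blocks of length $2m$. Each block has norm at most $k^{-1/7}$, so the product has norm at most $e^{-\tau/35}$.

Since $\|\one_{\{\chi=1\}}V_{2\tau}\|^2\le\|T_k(\chi)V_{2\tau}\|$, the family $\one_{\{\chi=1\}}S\one_{O_0}$ is negligible. Combining this with (\ref{eq:confine}) and (\ref{eq:core}), we see that $S\one_{O_0}$ is negligible outside
\[ \{\tfrac1{50}\le|u|\le1+2\eta,\ |v|\le4,\ |w-w_0|\le2\eta\}. \]
The set $O_0$ is a neighbourhood of $\{|u|\le1,\ |v|<1\}\times\{w_0\}$, and $w_0,\eta$ are arbitrary. The result follows.
\end{proof}

\section{Emptying a small ball}
\label{sect:empty}

In this section, a \emph{disc} is a smoothly embedded closed disc in the plane, and $|D|$ is its area. We use a standard consequence of Moser's method \cite{Mos}. Consider two finite collections of discs in an open topological disc, each with pairwise disjoint boundaries. If they are nested in the same way and have the same respective areas, then a compactly supported Hamiltonian flow sends one to the other. In particular, a disc filling less than half of the area can be displaced from itself.

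\subsection{Exchanging two discs}

A classical flow which exchanges two discs must also move a path joining them. The cut removes this constraint.

\begin{lm}\label{lm:gate}
Let $D,D'\subset\Omega$ be disjoint discs, and let $E$ be a disc in the interior of $D$ with $|E|<|D'|$. There is a planar family $S$, supported in $D\cup D'$, such that $[S]^{-1}(E)\subset D'$.
\end{lm}

\begin{proof}
Choose $a$ with $|E|<a<\min(|D|,|D'|)$. For $\Lambda$ large put $\nu=a/(2\Lambda)$, and consider in the $(u,v)$ plane the sets
\begin{gather*}
X=(-\Lambda,\Lambda)\times(-\nu,\nu),\qquad Z=[-1,1]\times[-7\nu,7\nu],\\
X_+=\big([\tfrac1{50},1]\times[-4\nu,4\nu]\big)\cup\big([1,\Lambda]\times[-\nu,\nu]\big),\qquad X_-=-X_+.
\end{gather*}
As $\Lambda\to\infty$, the areas of $X_\pm$ and of $X\cap\{u>1\}$ tend to $a$, and the area of $X\cup Z$ tends to $2a<|\Omega|$. So for $\Lambda$ large we can choose:
\begin{itemize}
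\item a disc $E_+\subset X\cap\{u>1\}$ of area $|E|$;
\item disjoint discs $D_\pm$ which are thin neighbourhoods of $X_\pm$, of area less than $\min(|D|,|D'|)$;
\item a disc of area less than $|\Omega|$ whose interior contains $\overline X\cup Z\cup D_+\cup D_-$.
\end{itemize}
By Moser's method, the last disc embeds symplectically in $\Omega$ in such a way that $E_+$ is sent onto $E$, $D_+$ into $D$, and $D_-$ into $D'$. We use this embedding as coordinates.

Let $S_0$ be given by Proposition \ref{prop:cut} with $\lambda=1$. Then $[S_0](X)\subset X_+\cup X_-$. Let $R$ be the planar family of a Hamiltonian compactly supported in $X$, whose flow sends $E_-=-E_+$ onto $E_+$. By (\ref{eq:conj}), $S=S_0RS_0^{-1}$ is supported in $X_+\cup X_-\subset D\cup D'$. The discs $E_\pm$ lie outside $Z$, hence $[S]^{-1}(E_+)\subset E_-\subset D'$.
\end{proof}

\subsection{Cutting a square into small pieces}

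We now cut the contents of a square $X$ into small separated pieces. The gaps between the pieces are filled with states taken from another square $Y$.

\begin{lm}\label{lm:shred}
Let $X$ be a closed square of side $s$ and $Y$ an open square of side $3s$. Assume that their sides are parallel to the axes and that their closures are disjoint subsets of $\Omega$. For every small enough $\epsilon>0$ there exist a planar family $S$, finitely many disjoint open squares $\Delta_\alpha\subset\Omega$, and discs $D_\alpha\subset\Delta_\alpha$, such that:
\begin{enumerate}
\item[(a)] $[S](X)\subset\bigcup_\alpha D_\alpha$;
\item[(b)] $[S]^{-1}(\Delta_\alpha\setminus D_\alpha)\subset Y$;
\item[(c)] $[S]^{-1}(\Delta_\alpha)\setminus Y$ has diameter at most $3\epsilon$;
\item[(d)] $D_\alpha$ is displaced from itself by a Hamiltonian of duration one, compactly supported in $\Delta_\alpha$, of uniform norm at most $C\epsilon^2$, where $C$ is universal.
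\end{enumerate}
\end{lm}

\begin{proof}
Consider the square grid of mesh $\epsilon$, and put $\nu=10^{-4}\epsilon$. Let $I$ be the set of vertices of the closed cells which meet $X$. Let $(Q_j)_{j\in J}$ be the cells having a vertex in $I$. We call an edge \emph{active} if it has an endpoint in $I$. For $\epsilon$ small, all the $Q_j$ lie in $\Omega\setminus\overline Y$.

\emph{The pieces.} For a vertex $i$ of the grid, let $\Delta_i$ be the open square whose corners are the midpoints of the four edges at $i$. Along each of these edges, take the segment of length $\epsilon/2-\epsilon/500$ starting at $i$, and thicken it to a closed rectangle of half-width $4\nu$. The union of these four rectangles is a cross $P_i\subset\Delta_i$. Choose a disc $D_i$ with $P_i\subset D_i\subset\Delta_i$ and $|D_i|<|\Delta_i|/2$.

Next, choose disjoint open squares $\Delta_j\subset Y$ of side $2\epsilon$, for $j\in J$. This is possible for $\epsilon$ small. Let $D_j\subset\Delta_j$ be the concentric round disc of area $\epsilon^2$. The index $\alpha$ runs over $I\sqcup J$. All the pairs $(\Delta_\alpha,D_\alpha)$ can be taken to be rescaled translates of two fixed models, which gives (d).

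\emph{The family.} Choose a disc $E_j$ in the interior of $Q_j$, containing all the points of $Q_j$ at distance at least $\nu$ from its boundary. Lemma \ref{lm:gate} gives a planar family supported in $\mathrm{int}(Q_j)\cup D_j$, under which the preimage of $E_j$ lies in $D_j$. Let $S'$ be the product of these families. Their supports are disjoint, so
\begin{equation}\label{eq:holes}
[S']^{-1}(E_j)\subset D_j\subset Y.
\end{equation}
For each active edge $\mathsf e$, apply Proposition \ref{prop:cut} with $\lambda=\epsilon/10$, the origin at the midpoint of $\mathsf e$, and the $u$ axis along $\mathsf e$. The corresponding rectangles $Z_{\mathsf e}$ are disjoint. Let $S''$ be the product of the resulting families. If $\mathsf e$ is active with endpoints $i,i'$, then
\begin{equation}\label{eq:crosses}
z\text{ is at distance}<\nu\text{ from }\mathsf e\quad\Longrightarrow\quad[S''](z)\subset P_i\cup P_{i'}.
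\end{equation}
Indeed, this is Proposition \ref{prop:cut} if $z\in Z_{\mathsf e}$. Otherwise $z$ is fixed, and it already lies in one of the two crosses. We set $S=S''S'$.

\emph{Verification.} Let $z\in X$, lying in the cell $Q_j$, and let $z_1\in[S'](z)$. If $z_1\in D_j$, it is fixed by $[S'']$. Otherwise $z_1\in Q_j\setminus E_j$ by (\ref{eq:holes}). Then (\ref{eq:crosses}) sends it into the crosses at the vertices of $Q_j$, which all belong to $I$. This proves (a).

For $j\in J$, the points of $\Delta_j\setminus D_j$ are fixed and lie in $Y$. Now let $i\in I$, $z_2\in\Delta_i\setminus D_i$ and $z_1\in[S'']^{-1}(z_2)$. Then $z_1$ lies in $\Delta_i$, or in $Z_{\mathsf e}$ for an edge $\mathsf e$ at $i$. If $z_1$ were in none of the $E_j$, it would be at distance less than $\nu$ from an edge at $i$. By (\ref{eq:crosses}), $z_2$ would then lie in a cross, necessarily $P_i\subset D_i$, which is absurd. So $z_1$ lies in some $E_j$, and (\ref{eq:holes}) gives (b).

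Finally, $[S]^{-1}(\Delta_j)\subset Q_j\cup Y$, while $[S]^{-1}(\Delta_i)$ lies in the union of $Y$ and the four cells at $i$. This gives (c).
\end{proof}

\subsection{The extraction}

The next statement says that if a ball around $y$ is empty, we can empty a comparable ball around $x$. Every state either goes to the first ball or barely moves.

\begin{prop}\label{prop:extract}
Let $\mathcal K\subset M\times M$ be compact and disjoint from the diagonal. There exist $C_0\geq1$ and $r_0>0$ with the following property. For all $(x,y)\in\mathcal K$, $0<r<r_0$ and $\epsilon>0$, there is an admissible family $U$ such that every $(p',p)\in\WF(U)$ with $p\notin\Ball(y,C_0r)$ satisfies
\[ p'\notin\Ball(x,r),\qquad\text{and}\qquad d(p,p')\le\epsilon\ \text{ or }\ p'\in\Ball(y,C_0r). \]
\end{prop}

\begin{proof}
We first work in the chart. Fix distinct points $z_0,z_1\in\Omega$. For $s$ small, let $X,Y$ be as in Lemma \ref{lm:shred} and centered at $z_0,z_1$. Let $W_s\subset W$ be the open ball of radius $s$ centered at $0$. Choose $\vartheta\in\mathcal C_c^\infty(W_{2s})$ equal to one on $W_s$. Apply Lemma \ref{lm:shred}, and let $G_t$ be the sum of the Hamiltonians given by (d). Let $V$ be the family generated by $G_t(z)\vartheta(w)$, with final map $\phi$. We set
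\[ U_0=S^{-1}VS. \]
The map $\phi$ preserves each $\Delta_\alpha\times W_{2s}$. Since $\dot w=G_t\X_\vartheta$, it moves $w$ by at most $C_s\epsilon^2$. Over $W_s$, it fixes $w$ and displaces each $D_\alpha$. Let $(p',p)\in\WF(U_0)$.

Suppose first that $p'\in X\times W_s$. There are $q\in\WF(S)(p)$ and $q'\in\WF(S)(p')$ with $q'=\phi(q)$. By (a), $q'\in D_\alpha\times W_s$ for some $\alpha$. Hence $q\in(\Delta_\alpha\setminus D_\alpha)\times W_s$, and (b) gives $p\in Y\times W_s$.

Suppose next that $p'\neq p$. Then $(p',p)$ belongs to the wave front relation of $U_0-\Id=S^{-1}(V-\Id)S$. So there are $q\in\WF(S)(p)$ and $q'\in\WF(S)(p')$ with $(q',q)\in\WF(V-\Id)$. By Lemma \ref{lm:wf}, $q$ and $q'$ lie in the same $\Delta_\alpha\times W_{2s}$, and their coordinates $w$ differ by at most $C_s\epsilon^2$. Since $S$ is planar, $p$ and $p'$ have the same coordinates $w$ as $q$ and $q'$. By (c), either one of $p,p'$ lies in $Y\times W_{2s}$, or $d(p,p')\le C_s\epsilon$.

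We now transport this construction. The Hamiltonian group acts transitively on pairs of distinct points of $M$, and nearby pairs are related by $\mathcal C^1$-small elements. By compactness, there is $C_1$ such that each $(x,y)\in\mathcal K$ is sent to $((z_0,0),(z_1,0))$ by a $C_1$-bi-Lipschitz Hamiltonian diffeomorphism $\Psi$. Take $s=C_2r$, where $C_2$ and then $C_0$ are chosen large enough, depending only on $C_1$ and the chart, so that
\[ \Psi(\Ball(x,r))\subset X\times W_s,\qquad\Psi^{-1}(Y\times W_{2s})\subset\Ball(y,C_0r). \]
Let $U_\Psi$ be the propagator of a Hamiltonian generating $\Psi$. Then $U=U_\Psi^{-1}U_0U_\Psi$ has the required property, once the mesh in Lemma \ref{lm:shred} is small enough.
\end{proof}

\section{Flexibility in logarithmic time}
\label{sect:flex}

We recall Katok's Basic Lemma \cite{Kat}. Let $E,E'$ be measurable subsets of a closed connected symplectic manifold, with $\vol(E)\le\vol(E')$. For every $\eta>0$ there is a Hamiltonian diffeomorphism $\phi$ such that $\vol(\phi(E)\setminus E')<\eta$.

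\begin{thm}\label{thm:flex}
Let $A,B\subset M$ be compact sets with $\vol(A)+\vol(B)<\vol(M)$. There is an admissible family $U$ such that $\one_BU\one_A$ is negligible. That is, there is $c>0$ such that for every $N$,
\[ \|\one_BU_{k,\tau}\one_A\|\le C_N(e^{-c\tau}+k^{-N})\qquad\text{for }3\log k\le\tau\le(\log k)^2. \]
\end{thm}

Theorem A follows by taking $\tau=\lceil\max(3,2/c)N\log k\rceil$ and using the estimate with $2N$ in place of $N$. Any choice with $\tau/\log k\to\infty$ gives an error $O(k^{-\infty})$.

\begin{proof}
Choose a small closed ball $\mathcal O\subset M\setminus B$ such that $\vol(A)+\vol(B\cup\mathcal O)<\vol(M)$. Let $C_0,r_0$ be given by Proposition \ref{prop:extract} for $\mathcal K=B\times\mathcal O$. Let $0<\eta<\vol(\mathcal O)/2$. By Katok's lemma there is a Hamiltonian diffeomorphism $\phi$ such that $A'=\phi(A)$ satisfies $\vol(A'\cap(B\cup\mathcal O))<\eta$. Note that $C_0$ was fixed before $\eta$ and $\phi$.

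For $r<r_0$, let $x_1,\dots,x_m$ be a maximal $r/2$-separated subset of $A'\cap B$. The balls $\Ball(x_i,r/2)$ cover $A'\cap B$. The balls $\Ball(x_i,r/4)$ are disjoint and lie in the $r$-neighbourhood of this compact set. Hence $m\le C\eta r^{-2n}$ for $r$ small.

The open set $\mathrm{int}(\mathcal O)\setminus A'$ has volume at least $\vol(\mathcal O)/2$. So for $r$ small it contains at least $C^{-1}\vol(\mathcal O)(C_0r)^{-2n}$ disjoint balls of radius $2C_0r$. In both counts, $C$ depends only on $M$. Choosing $\eta$ small and then $r$ small, we obtain disjoint balls
\[ \Ball(y_i,2C_0r)\subset\mathcal O\setminus A',\qquad1\le i\le m. \]
Put $Y_i=\Ball(y_i,C_0r)$ and $A''=A'\setminus\bigcup_i\Ball(x_i,r/2)$. The set $A''$ is compact and disjoint from $B$. Fix $\epsilon>0$ such that $m\epsilon<r/2$ and $m\epsilon<d(A'',B)$.

Let $U^{(i)}$ be given by Proposition \ref{prop:extract} for $(x_i,y_i)$, $r$ and $\epsilon$. Let $U_\phi$ be the propagator of a Hamiltonian generating $\phi$, and set
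\[ U=U^{(m)}\cdots U^{(1)}U_\phi. \]
By Lemma \ref{lm:wf}, it is enough to prove that $p_m\notin B$ for every chain $p_0,\dots,p_m$ with $p_0\in A'$ and $(p_i,p_{i-1})\in\WF(U^{(i)})$.

We claim that $p_i$ lies within distance $i\epsilon$ of $A'\cup Y_1\cup\dots\cup Y_i$. Indeed, if this holds for $p_{i-1}$, then $p_{i-1}\notin Y_i$, because $Y_i$ is at distance at least $r$ from $A'$ and from the other $Y_l$. So Proposition \ref{prop:extract} applies. It gives $p_i\notin\Ball(x_i,r)$, and either $d(p_i,p_{i-1})\le\epsilon$ or $p_i\in Y_i$. The claim follows by induction.

Suppose that some step is longer than $\epsilon$, and let $i$ be the last such step. Then $p_i\in Y_i$, so $p_m\in\Ball(y_i,2C_0r)\subset\mathcal O$, and $p_m\notin B$. Otherwise, every $p_i$ lies within distance $m\epsilon$ of $p_0$. Then $d(p_0,x_i)\geq r-m\epsilon>r/2$ for all $i$, so that $p_0\in A''$. Again $p_m\notin B$.
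\end{proof}

\section{Rigidity and the dislocation time}
\label{sect:rigid}

\subsection{Overlap of coherent states}

To bound from below the fidelity of states carried by submanifolds, it is not enough to know where an evolved coherent state is concentrated. We need its size at one point.

\begin{prop}\label{prop:overlap}
There are $c,C>0$ such that the following holds for $k$ large. Let $H$ be a Hamiltonian of duration $t_*\le c\log k$ with $|H_t|_4\le1$. Then for every $y\in M$,
\[ |\langle U_k(t_*)\xi_k^y,\ \xi_k^{\phi_{t_*}(y)}\rangle|\geq C^{-1}e^{-Ct_*}. \]
\end{prop}

\begin{proof}
Put $\phi=\phi_{t_*}$, $x=\phi(y)$ and $\psi=U_k(t_*)\xi_k^y$. We write $\Lambda$ for any quantity of the form $Ce^{Ct_*}$, with $C$ depending only on $M$ and $L$. Around each point of $M$ we choose holomorphic coordinates $z$, and a holomorphic frame $\mathsf t$ of $L$ with $|\mathsf t|^2=e^{-\varphi}$ and $\varphi=|z|^2+O(|z|^3)$. We also choose a cutoff function $\chi$ equal to one near that point. These choices can be made uniformly. The idea is that $|\psi|$ is almost maximal at $x$.

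Applying (\ref{eq:egorov}) to a smooth function comparable to $d(\cdot,x)^2$, and using (\ref{eq:coh}), we get
\begin{equation}\label{eq:moment}
\int_Md(\cdot,x)^2|\psi|^2d\mu\le\Lambda/k.
\end{equation}

\emph{Approximate annihilators.} Let $q$ be a smooth complex function such that $q(y)=0$ and $dq(y)$ has type $(0,1)$. Then $\|T_k(q)\xi_k^y\|\le Ck^{-1}|q|_2$. To see this, write $q=\chi\bar l+q_1$, where $l$ is linear in the coordinates at $y$ and $|q_1|\le C|q|_2\,d(\cdot,y)^2$. The term $q_1$ is controlled by (\ref{eq:coh}). For $s\in\Hil_k$, (\ref{eq:repro}) and $l(y)=0$ give
\[ |\langle\chi\bar l\xi_k^y,s\rangle|=\Pi_k(y,y)^{-1/2}|\Pi_k(\chi ls)(y)|=O(k^{-\infty})|q|_1\|s\|. \]

We now use the coordinates at $x$. Consider the covectors $\sum_l(a_ld\bar z_l+b_ldz_l)$ at $x$ whose pull-back by $\phi$ has type $(0,1)$. They form a space of complex dimension $n$. On this space $|a|^2-|b|^2$ is positive definite, since this Hermitian form is determined by $\omega$. So the space is spanned by the covectors $d\bar z_l-\sum_i\Theta_{li}dz_i$, for some matrix $\Theta$ with $\|\Theta\|<1$. Put $g_l=\chi\cdot(\partial_l\varphi-(\Theta z)_l)$, where $\partial_l=\partial/\partial z_l$. The above estimate applies to $q=g_l\circ\phi$, and (\ref{eq:egorov}) gives
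\[ \|T_k(g_l)\psi\|\le\Lambda/k. \]

\emph{A differential inequality.} Write $\psi=f\,\mathsf t^k$ near $x$. Integrating by parts against holomorphic sections yields
\[ \Pi_k(k^{-1}\chi\,\partial_lf\,\mathsf t^k)=T_k(\chi\,\partial_l\varphi)\psi+O(k^{-1}). \]
Hence the section $s_l=\chi\cdot(k^{-1}\partial_lf-(\Theta z)_lf)\,\mathsf t^k$ satisfies $\|\Pi_ks_l\|\le\Lambda/k$. It is holomorphic near $x$, and its norm is at most a power of $k$ by Cauchy's estimates. So (\ref{eq:coh}) and (\ref{eq:repro}) give, near $x$,
\[ |k^{-1}\partial_lf-(\Theta z)_lf|\,e^{-k\varphi/2}\le\Lambda k^{n/2-1}. \]
Fix $z$ with $k|z|^3\le1$, and put $Q=z^\top\Theta z$, so that $|Q|\le|z|^2$. For $0\le\varsigma\le1$,
\[ \Big|\frac d{d\varsigma}\Big(f(\varsigma z)e^{-k\varsigma^2Q/2}\Big)\Big|\le\Lambda k^{n/2}|z|\,e^{k\varsigma^2(|z|^2-\operatorname{Re}Q)/2}. \]
We integrate, and multiply by $e^{-k(|z|^2-\operatorname{Re}Q)/2}\le1$. This gives
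\begin{equation}\label{eq:max}
|\psi(z)|\le C|\psi(x)|+\Lambda k^{n/2}|z|.
\end{equation}

\emph{Conclusion.} By (\ref{eq:moment}), a ball of radius $\Lambda k^{-1/2}$ around $x$ carries half of the mass of $\psi$. If $c$ is small, (\ref{eq:max}) holds on this ball. Therefore
\[ \tfrac12\le\Lambda k^{-n}|\psi(x)|^2+\Lambda k^{-1}. \]
For $c$ small the last term is less than $\frac14$, and the result follows from (\ref{eq:coh}).
\end{proof}

\begin{rmk}\label{rmk:optimal}
Suppose that the interiors of $A$ and $B$ contain compact sets that no Hamiltonian diffeomorphism displaces from each other. Given $H$, choose $y$ in the first set with $\phi_{t_*}(y)$ in the second. Then (\ref{eq:coh}) and (\ref{eq:moment}) show that $\|\one_BU_k(t_*)\one_A\|\to1$, uniformly for $|H_t|_4\le1$ and $t_*\le c\log k$. So the order $\log k$ in Theorem A cannot be improved.
\end{rmk}

\subsection{The dislocation time}

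We say that a probability measure $\sigma$ is \emph{$d_0$-regular} if there is $c>0$ such that $\sigma(\Ball(x,\delta))\geq c\delta^{d_0}$ for all $x\in\supp\sigma$ and $0<\delta\le1$. A positive density on a closed submanifold of dimension $d_0$ is $d_0$-regular.

\begin{thm}\label{thm:time}
Let $\sigma_1,\sigma_2$ be $d_1$-regular and $d_2$-regular probability measures, with supports $A$ and $B$, and let $r\geq4$. The first two statements of Theorem B hold for every $N>(d_1+d_2)/2$. The third one holds for every $N>n+(n+1)(d_1+d_2)/2$.
\end{thm}

\begin{proof}
For a unitary operator $U$ on $\Hil_k$, put $F_U=F(U\rho_k(\sigma_1)U^*,\rho_k(\sigma_2))$ and
\[ a_U=\max_{y\in A,\,x\in B}|\langle U\xi_k^y,\xi_k^x\rangle|. \]
We have
\[ \Tr\big(U\rho_k(\sigma_1)U^*\rho_k(\sigma_2)\big)=\iint\|P_k^xUP_k^y\|^2d\sigma_1(y)\,d\sigma_2(x). \]
The integrand is at most $a_U^2$. By (\ref{eq:coh}), it is at least $a_U^2/4$ when $x$ and $y$ are within distance $ca_U/\sqrt k$ of a maximizing pair. So (\ref{eq:fid}) and the regularity of the measures give
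\begin{equation}\label{eq:sandwich}
c\,a_U^{2+d_1+d_2}\,k^{-(d_1+d_2)/2}\le F_U\le Ck^na_U^2.
\end{equation}

\emph{Upper bounds.} If $\hat A,\hat B$ are compact neighbourhoods of $A,B$, then (\ref{eq:coh}) gives $a_U\le\|\one_{\hat B}U\one_{\hat A}\|+O(k^{-\infty})$. In the first case of Theorem B, a fixed Hamiltonian displaces $\hat A$ from $\hat B$ when these neighbourhoods are small, and we apply Lemma \ref{lm:prop}. In the second case we choose them with $\vol(\hat A)+\vol(\hat B)<\vol(M)$, and we apply Theorem A with exponent $N+n$. In both cases, slowing down the Hamiltonian by a constant factor ensures that $|H_t|_r\le1$. We conclude with (\ref{eq:sandwich}).

\emph{Lower bound in the second case.} For every Hamiltonian, $\phi_{t_*}(A)$ meets $B$. If $t_*\le c\log k$, Proposition \ref{prop:overlap} and (\ref{eq:sandwich}) give
\[ F_{U_k(t_*)}\geq C^{-1}e^{-Ct_*}k^{-(d_1+d_2)/2}. \]
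For $c$ small and $k$ large, this exceeds $k^{-N}$.

\emph{Third case.} Put $P=T_k(\one_B)$ and $P'=UT_k(\one_A)U^*$. Both lie between $0$ and $\Id$, so $\Tr((\Id-P)(\Id-P'))\geq0$. Since $T_k(\one_E)=\int_E\Pi_k(x,x)P_k^x\,d\mu(x)$, it follows that
\[ Ck^{2n}a_U^2\geq\Tr(PP')\geq\Big(\frac k{2\pi}\Big)^n\big(\vol(A)+\vol(B)-\vol(M)+o(1)\big). \]
Hence $a_U\geq ck^{-n/2}$ for every unitary $U$, and (\ref{eq:sandwich}) concludes the proof.
\end{proof}

\section{A conjecture}

Theorem \ref{thm:flex} prescribes where a set of states ends up, and it needs some spare volume. We expect that the whole phase space can be rearranged at once, in contrast with the $\mathcal C^0$ rigidity of symplectic maps. We have not proved this.

\begin{conj}
Let $\phi$ be a volume preserving diffeomorphism of $M$ which is isotopic to the identity. Every neighbourhood of the graph of $\phi$ contains the wave front relation of an admissible family.
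\end{conj}

\appendix

\section{Proof of the propagation estimate}

\begin{proof}[Proof of Lemma \ref{lm:prop}]
The flows under consideration are bounded in $\mathcal C^\infty$. So we can choose smooth functions $0\le f,g\le1$, with $g=1$ on $E$, $f=1$ on $E'$ and $\supp f\cap\phi_1(\supp g)=\emptyset$, such that each of their $\mathcal C^r$ norms is bounded by a power of $\log k$.

By (\ref{eq:prod}) and (\ref{eq:comm}), the operator $ik[T_k(H_t),T_k(q)]$ has an expansion
\[ T_k(\X_{H_t}q)+\sum_{\ell\geq1}k^{-\ell}T_k(\mathsf D_{\ell,t}q), \]
where the $\mathsf D_{\ell,t}$ are differential operators with coefficients bounded in $\mathcal C^\infty$. Put $g_{0,t}=g\circ\phi_t^{-1}$, and solve successively
\[ (\partial_t+\X_{H_t})g_{\ell,t}=-\sum_{i<\ell}\mathsf D_{\ell-i,t}\,g_{i,t},\qquad g_{\ell,0}=0\qquad(\ell\geq1). \]
Each $g_{\ell,t}$ is supported in $\phi_t(\supp g)$, and its norms are bounded by powers of $\log k$. The operator $G_t=\sum_{\ell\le N}k^{-\ell}T_k(g_{\ell,t})$ satisfies $\dot G_t+ik[T_k(H_t),G_t]=O(k^{-N})$. Hence, with $U=U_k(1)$,
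\[ UT_k(g)U^*=G_1+O(k^{-N}). \]
Since $f$ and $g_{\ell,1}$ have disjoint supports, (\ref{eq:prod}) gives $T_k(f)UT_k(g)U^*=O(k^{-N})$. Finally,
\[ \|\one_{E'}U\one_E\|^2\le\|T_k(f)^{1/2}UT_k(g)U^*T_k(f)^{1/2}\|\le\|T_k(f)UT_k(g)U^*\|, \]
because the middle term is the spectral radius of the last operator.
\end{proof}

\end{document}
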